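\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Improved Online Contention Resolution\\ against an Almighty Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A greedy online contention resolution scheme (OCRS) rounds a fractional
solution online, even if the arrival order is chosen by an almighty adversary,
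who knows all random outcomes in advance. Feldman, Svensson and Zenklusen
constructed such schemes with selectability $1/4$ for matroids,
$3/2-\sqrt2\approx0.086$ for a knapsack constraint, and $1/(2\eu)$ for
matchings.

We give a $0.3178$-selectable greedy OCRS for every matroid. It uses a chain of
minors and a separate discarding probability for each element, both obtained by
minimizing one potential function. For a knapsack constraint we achieve
$1/(2\eu)\approx0.184$. We prove that $1/(2\eu)$ is optimal against an almighty
adversary, both for knapsack constraints and for matchings. For matroids, a gap
to the known upper bound of $1/\eu$ remains. We show that no scheme with a
deterministic chain and independent discarding reaches even $1/3$.
\end{abstract}

\section{Introduction}

Many online selection problems with stochastic input can be solved in two
steps. One first computes a fractional solution $x$ from the known
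distributions, and then rounds $x$ as the elements arrive. Feldman, Svensson
and Zenklusen~\cite{FSZ} introduced online contention resolution schemes
(OCRSs) for the second step, extending the offline schemes of Chekuri,
Vondr\'ak and Zenklusen~\cite{CVZ}. Their \emph{greedy} OCRSs protect each
element individually against an almighty adversary. These schemes can also be
combined across constraints, and they preserve submodular objectives.

Much of the later progress concerns weaker adversaries. Lee and
Singla~\cite{LS} obtained the optimal factor $1/2$ for matroids when the
arrival order is known. For orders that do not depend on the random outcomes,
the factors $1/(3+\eu^{-2})$ for a knapsack constraint~\cite{JMZ} and $0.344$
for matchings~\cite{MMG} are achievable. Against the almighty adversary,
Livanos~\cite{Liv} gave $1/\eu$-selectable greedy OCRSs for partition and
transversal matroids and showed that $1/\eu$ is optimal already in rank one.
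Dinev and Weinberg~\cite{DW} studied uniform matroids. Recently, Abdi,
Banihashem, Hajiaghayi and Mittal~\cite{ABHM} proved a matroid prophet
inequality with factor $1/2$ against the almighty adversary. As they point out,
their guarantee is for the total value and not for each element. To our
knowledge, the constants of~\cite{FSZ} have remained the best known for greedy
OCRSs on general matroids, knapsack constraints and matchings. In this paper we
improve the first two, and we determine the optimum for the last two.

Before giving the definitions, we describe where the factor $1/4$ for matroids
loses. The scheme of~\cite{FSZ} discards every element with probability $1/2$.
It then splits the matroid into minors in which each element is blocked with
probability at most $1/2$. An element that is almost never blocked thus
receives about $1/2$, twice what it was promised, and the surplus makes it
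harder for other elements to be selected. It is more economical to aim at a
target $c$, and to keep an element that is unblocked with probability $q$ only
with probability $c/q$. This rule is familiar from schemes for a fixed arrival
order, where $q$ can be computed from the earlier elements; see, e.g.,
\cite{MMG,Jia}. In our setting each $q$ depends on all the other choices, and
the choices must also agree with the splitting into minors. We show that one
potential function resolves both issues.

\subsection{Online contention resolution schemes}

We recall the framework of~\cite{FSZ}. Let $\cF\subseteq2^N$ be a down-closed
family of feasible sets on a finite ground set $N$, and let
$P\subseteq[0,1]^N$ be a polytope whose integral points are the characteristic
vectors of these sets. We assume that all singletons are feasible. For
$x\in[0,1]^N$, the random set $R(x)$ of \emph{active} elements contains each
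$e$ independently with probability $x_e$. We write $x(A)=\sum_{e\in A}x_e$,
and $t\circ x$ for the coordinatewise product.

An OCRS knows $x$ and learns, one element at a time, which elements are active.
It must decide on each active element immediately, and the selected set must
stay feasible. An \emph{almighty adversary} chooses the order knowing $R(x)$
and the random bits of the OCRS.

\begin{definition}[greedy OCRS, selectability]
A greedy OCRS draws, independently of $R(x)$, a down-closed family
$\cF_x\subseteq\cF$. It selects an active element whenever the selected set
stays in $\cF_x$. An element $e$ is \emph{selectable} if $I\cup\{e\}\in\cF_x$
for all $I\subseteq R(x)$ with $I\in\cF_x$. The OCRS is
\emph{$(b,c)$-selectable} if, for all $x\in bP$, every element is selectable
with probability at least $c$. It is \emph{$c$-selectable} if it is
$(1,c)$-selectable.
\end{definition}

Our upper bounds apply to the following weaker requirement, which makes sense
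for schemes that are not greedy.

\begin{definition}[robustness]
An OCRS is \emph{$(b,c)$-robust} if, for every $x\in bP$, every $e\in N$ and
every almighty adversary, it selects $e$ with probability at least $c\,x_e$.
\end{definition}

Whether $e$ is selectable does not depend on whether $e$ is active. Hence a
$(b,c)$-selectable greedy OCRS is $(b,c)$-robust. Also, by discarding elements
independently, it can be turned into a $(b',cb/b')$-selectable greedy OCRS for
any $b'\in[b,1]$, and in particular into a $bc$-selectable one.

\subsection{Our results}

For $c\in(0,1]$, let
\[
  \varphi(c)=c\,\bigl(1+\ln(1/c)\bigr)=\int_0^1\min\{1,c/s\}\,ds\enspace.
\]
This function increases from $0$ to $1$. Thus, for $b\in(0,1]$, there is a
unique $\gamma(b)\in(0,1)$ with
\begin{equation}\label{eq:gamma}
  \gamma(b)+b\,\varphi(\gamma(b))=1\enspace.
\end{equation}
Since $\varphi(\gamma(b))<1$, we have $\gamma(b)>1-b$. Numerically,
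$\gamma(1)=0.3178\ldots$

\begin{theorem}\label{thm:main}
For every $b\in(0,1]$ there exist:
\begin{itemize}
\item a $(b,\gamma(b))$-selectable randomized greedy OCRS for every matroid
polytope;
\item a $(b,\eu^{-b}/2)$-selectable randomized greedy OCRS for the natural
relaxation of every knapsack constraint.
\end{itemize}
In particular, matroids admit selectability $0.3178$, and knapsack constraints
admit selectability $1/(2\eu)$. For every $\eps>0$, both schemes can be
implemented in time polynomial in the input size and $1/\eps$, with an additive
loss of $\eps$.
\end{theorem}

The corresponding guarantees in~\cite[Theorem~1.8]{FSZ} are $(b,1-b)$ for
matroids, with a deterministic scheme, and $(b,\frac{1-2b}{2-2b})$ for
knapsack constraints, for $b\le1/2$. Theorem~\ref{thm:main} improves both for
every $b>0$. The number $1/\gamma(1)\approx3.1462$ is also the competitive
ratio of the matroid secretary algorithm of Chan, Lin and Wang~\cite{CLW}.
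Their algorithm relies on random arrival order, and we know of no reduction
between the two results.

Our second theorem shows that the factor $1/(2\eu)$ for knapsack constraints is
optimal. It also settles the case of matchings for all $b$.

\begin{theorem}\label{thm:upper}
If every instance of the given type has a $(b,c)$-robust OCRS, then:
\begin{itemize}
\item for knapsack constraints and $b=1$, we have $c\le1/(2\eu)$;
\item for bipartite matchings, we have $c\le\eu^{-2b}$ if $0<b\le1/2$, and
$c\le1/(2\eu b)$ if $1/2\le b\le1$;
\item for intersections of $k$ partition matroids and $b=1$, we have
$c\le1/(\eu k)$.
\end{itemize}
\end{theorem}

The $(b,\eu^{-2b})$-selectable scheme for matchings in general graphs
of~\cite[Theorem~1.8]{FSZ} attains the second bound for $b\le1/2$. For larger
$b$, it does so after discarding elements to scale down to $1/2$. The case
$k=1$ of the third bound is, for greedy OCRSs, due to Livanos~\cite{Liv}. The
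table summarizes the situation for $b=1$.

\begin{center}
\begin{tabular}{l|ccc}
constraint & achieved in \cite{FSZ} & achieved here & upper bound\\\hline
matroid & $1/4$ & $0.3178$ & $1/\eu\approx0.3679$ \cite{Liv}\\
knapsack & $3/2-\sqrt2\approx0.0858$ & $1/(2\eu)\approx0.1839$
  & $1/(2\eu)$ (here)\\
matching & $1/(2\eu)$ & -- & $1/(2\eu)$ (here)
\end{tabular}
\end{center}

The natural remaining question is whether every matroid has a
$1/\eu$-selectable greedy OCRS. We do not resolve it. We do show that a
positive answer needs a different kind of scheme. Both our matroid scheme and
that of~\cite{FSZ} choose a chain of minors deterministically and discard
elements independently. We call these \emph{fixed-chain schemes}; the formal
definition is in Section~\ref{sec:matroids}. Within this class, our constant is
less than $5\%$ below the optimum.

\begin{theorem}\label{thm:barrier}
There is a matroid for which no fixed-chain scheme is $1/3$-selectable.
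\end{theorem}

\subsection{Applications}

By~\cite[Theorem~1.9]{FSZ}, a $(b,c_1)$-selectable greedy OCRS for $P_1$ and a
$(b,c_2)$-selectable one for $P_2$ yield a $(b,c_1c_2)$-selectable greedy OCRS
for $P_1\cap P_2$. This gives the following.

\begin{corollary}
For every $b\in(0,1]$, the intersection of $k$ matroid polytopes and $\ell$
knapsack polytopes has a $\bigl(b,\gamma(b)^k(\eu^{-b}/2)^\ell\bigr)$-selectable
greedy OCRS.
\end{corollary}

For two matroids, the choice $b=0.414$ gives selectability $0.159$ in place of
$4/27\approx0.148$. For one matroid and one knapsack constraint, $b=0.44$ gives
$0.085$ in place of $1/16$.

The applications in~\cite{FSZ} use greedy OCRSs as black boxes, so they inherit
the new constants. For example, let $f$ be a nonnegative monotone submodular
function. By~\cite[Theorem~1.10]{FSZ}, the output $I$ of a $c$-selectable
greedy OCRS on $x\in P$ satisfies $\E[f(I)]\ge c\,\E[f(R(x))]$ against the
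almighty adversary. This now holds with $c=0.3178$ for matroids, and with
$c=1/(2\eu)$ for knapsack constraints.

\section{Constructing the Schemes}

This section proves Theorem~\ref{thm:main}. Section~\ref{sec:matroids} treats
matroids and Section~\ref{sec:knapsack} treats knapsack constraints.

\subsection{OCRS for matroids}\label{sec:matroids}

Let $M$ be a loopless matroid on $N$. Its polytope $P$ consists of the vectors
$x\ge0$ with $x(A)\le\rank(A)$ for all $A\subseteq N$. As usual, $\spn(A)$ is
the set of elements whose addition to $A$ does not increase the rank, and
$(M|B)/A$ is obtained by restricting $M$ to $B$ and contracting $A\subseteq B$.

Given $x$, a \emph{fixed-chain scheme} deterministically chooses a chain
\[
  \varnothing=N_\ell\subsetneq\dots\subsetneq N_1\subsetneq N_0=N
\]
and a vector $t\in[0,1]^N$. It then draws a set $K$ of \emph{kept} elements,
distributed as $R(t)$, and uses the family
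\[
  \cF_x=\bigl\{I\subseteq K:\ I\cap(N_i\setminus N_{i+1})
  \text{ is independent in }(M|N_i)/N_{i+1}\text{ for all }i\bigr\}\enspace.
\]
The chain structure is taken from~\cite{FSZ}, whose $1/4$-selectable scheme has
$t_e=1/2$ for all $e$. The family $\cF_x$ is down-closed. Its members are
independent in $M$, since for $I\in\cF_x$ submodularity gives
\[
  \rank(I\cap N_i)-\rank(I\cap N_{i+1})
  \ge\rank((I\cap N_i)\cup N_{i+1})-\rank(N_{i+1})
  =|I\cap(N_i\setminus N_{i+1})|\enspace,
\]
and these inequalities sum to $\rank(I)\ge|I|$.

\begin{observation}\label{obs:select}
In a fixed-chain scheme, an element $e\in N_i\setminus N_{i+1}$ is selectable
with probability
\[
  t_e\cdot\Pr\bigl[e\notin\spn\bigl((N_{i+1}\cup(R(t\circ x)\cap N_i))
  \setminus\{e\}\bigr)\bigr]\enspace.
\]
\end{observation}

\begin{proof}
Let $A$ be the set of kept active elements of $N_i\setminus N_{i+1}$ other than
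$e$. Then $e$ is selectable if and only if it is kept and can be added to every
independent subset of $A$ in $(M|N_i)/N_{i+1}$. The latter condition says that
$e\notin\spn(N_{i+1}\cup A)$. The two events are independent, and $R(x)\cap K$
is distributed as $R(t\circ x)$.
\end{proof}

We build the chain from the top. For $S\subseteq N$, $t\in[0,1]^N$ and
$e\notin S$, write
\[
  q_e(S,t)=\Pr\bigl[e\notin\spn\bigl((S\cup R(t\circ x))\setminus\{e\}\bigr)
  \bigr]\enspace.
\]
This probability does not depend on $t_e$. The next lemma provides the first
step of the chain.

\begin{lemma}\label{lem:layer}
Let $M$ be a loopless matroid on $N\ne\varnothing$, and let $b,c\in(0,1]$
satisfy $c+b\varphi(c)\le1$. If $x\in[0,1]^N$ and $x(N)\le b\rank(N)$, then
there are $S\subsetneq N$ and $t\in[c,1]^N$ such that
\[
  t_e\,q_e(S,t)\ge c\qquad\text{for all }e\in N\setminus S\enspace.
\]
\end{lemma}

We first check that the lemma yields the desired scheme. Let $x\in bP$ and
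$c=\gamma(b)$, and start with $N_0=N$. While $N_i\ne\varnothing$, apply the
lemma to $M|N_i$. This is allowed because $x(N_i)\le b\rank(N_i)$. Let
$N_{i+1}$ be the resulting set $S$, and fix the resulting values $t_e$ for
$e\in N_i\setminus N_{i+1}$. Values chosen later for elements of $N_{i+1}$ do
not affect $q_e(N_{i+1},t)$. By Observation~\ref{obs:select}, every element is
selectable with probability at least $\gamma(b)$.

\subsubsection{Proof of Lemma~\ref{lem:layer}}

The idea is to increase $t_e$ only when $t_eq_e<c$, and to put $e$ into $S$
only when $t_e$ has reached $1$ and still $q_e<c$. Raising $t_e$ all the way
from $0$ to $1$ under this rule adds at most $\varphi(c)x_e$ to the expected
rank of $S\cup R(t\circ x)$. Each unit of rank in $S$ adds less than $c$. So
the condition $c+b\varphi(c)\le1$ should prevent $S$ from spanning $M$. We
capture this accounting by the potential
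\[
  \Phi(S,t)=\E\bigl[\rank(S\cup R(t\circ x))\bigr]-c\rank(S)
  +c\sum_{e\in N}x_e\ln\frac1{t_e}\enspace,
\]
defined for $S\subseteq N$ and $t\in[c,1]^N$.

\begin{lemma}\label{lem:moves}
Let $e\notin S$ and $q_e=q_e(S,t)$.
\begin{enumerate}
\item[(a)] Replacing $t_e$ by $t'\in[c,1]$ changes $\Phi$ by
$x_e\int_{t_e}^{t'}(q_e-c/s)\,ds$.
\item[(b)] Adding $e$ to $S$ changes $\Phi$ by $(1-t_ex_e)q_e-c$ if
$e\notin\spn(S)$, and by $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=(S\cup R(t\circ x))\setminus\{e\}$. The set $A$ is independent of the
event $e\in R(t\circ x)$, and $\E[\rank(A\cup\{e\})-\rank(A)]=q_e$. Hence
\[
  \E[\rank(S\cup R(t\circ x))]=\E[\rank(A)]+t_ex_eq_e\enspace.
\]
This proves (a). When $e$ is added to $S$, the coefficient $t_ex_e$ is replaced
by $1$. If $e\notin\spn(S)$, then $\rank(S)$ grows by one. Otherwise $\rank(S)$
is unchanged and $q_e=0$. This proves (b).
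\end{proof}

\begin{lemma}\label{lem:compare}
If $\rank(S)=\rank(N)$, then for every $t\in[c,1]^N$,
\[
  \Phi(\varnothing,c\one)\le(1-c)\rank(N)\le\Phi(S,t)\enspace.
\]
\end{lemma}

\begin{proof}
The expected rank of $R(cx)$ is at most its expected size $c\,x(N)$. Therefore
\[
  \Phi(\varnothing,c\one)\le c\,x(N)+c\ln(1/c)\,x(N)
  =\varphi(c)\,x(N)\le b\varphi(c)\rank(N)\le(1-c)\rank(N)\enspace.
\]
If $\rank(S)=\rank(N)$, then the first two terms of $\Phi(S,t)$ sum to
$(1-c)\rank(N)$, and the third is nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
The function $\Phi$ is continuous in $t$, so it attains its minimum. Among the
minimizers, choose $(S,t)$ with $\rank(S)$ as small as possible. If we had
$\rank(S)=\rank(N)$, then by Lemma~\ref{lem:compare} the pair
$(\varnothing,c\one)$ would be a minimizer too. As $\rank(N)\ge1$, this would
contradict the choice of $S$. Thus $\rank(S)<\rank(N)$.

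Replace $S$ by $\spn(S)$, and set $t_e=1$ for all $e$ with $x_e=0$. Neither
change affects $\Phi$, and we still have $S\ne N$. Now consider $e\notin S$.

If $t_e<1$, then $x_e>0$, and increasing $t_e$ cannot decrease $\Phi$. By
Lemma~\ref{lem:moves}(a), this means $q_e(S,t)\ge c/t_e$. If $t_e=1$, we use
that $e\notin\spn(S)$ and that adding $e$ to $S$ cannot decrease $\Phi$. By
Lemma~\ref{lem:moves}(b), we get $q_e(S,t)\ge(1-x_e)q_e(S,t)\ge c$.
\end{proof}

\subsubsection*{Efficient implementation}

Exact minimization of $\Phi$ is not needed. It is enough to descend from
$(\varnothing,c\one)$, using sampled estimates of the probabilities $q_e$.

\begin{proposition}
For $\eps\in(0,1/10)$, every matroid polytope has a
$(b,\gamma(b)-\eps)$-selectable greedy OCRS whose running time, given an
independence oracle, is polynomial in the input size and $1/\eps$.
\end{proposition}

\begin{proof}
Let $\delta=\eps/4$, and choose a rational $c\in[\gamma(b)-\delta,\gamma(b)]$.
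Then $c+b\varphi(c)\le1$ and $c>1/4$. We replace Lemma~\ref{lem:layer} by the
following procedure, which starts from $S=\varnothing$ and $t=c\one$. In each
round, it computes for all $e\notin S$ an estimate $\hat q_e$ from fresh
samples. For now, assume that all estimates are \emph{accurate}, meaning that
\[
  q_e(S,t)\le\hat q_e\le q_e(S,t)+\delta\enspace.
\]
The procedure stops if $t_e\hat q_e>c/(1+\delta)$ for all $e\notin S$.
Otherwise it picks an element $e\notin S$ violating this inequality. If
$t_e<1$, it replaces $t_e$ by $\min\{1,(1+\delta)t_e\}$. If $t_e=1$, it adds
$e$ to $S$. Each element is picked $O(1/\delta)$ times, so there are
$O(|N|/\delta)$ rounds.

When $t_e$ is raised, we have $s\,q_e(S,t)\le c$ for all $s$ between the old
and the new value. When $e$ is added to $S$, we have $q_e(S,t)<c$. By
Lemma~\ref{lem:moves}, the potential therefore never increases, and it strictly
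decreases whenever $\rank(S)$ grows. Ending with $S=N$ would give
$\Phi(N,t)<\Phi(\varnothing,c\one)$, contrary to Lemma~\ref{lem:compare}. So
the final set satisfies $S\ne N$, and for all $e\notin S$,
\[
  t_e\,q_e(S,t)\ge t_e\hat q_e-\delta>\frac{c}{1+\delta}-\delta
  \ge c-2\delta\enspace.
\]

We build the chain by repeating this procedure on $M|S$. If some call returns
its whole ground set, we stop and use $\cF_x=\{\varnothing\}$. In total we need
$O(|N|^3/\delta)$ estimates. Each estimate is the empirical mean of
$O(\delta^{-2}\log(2|N|/\delta))$ samples, plus $\delta/2$. By Hoeffding's
inequality and a union bound, all of them are accurate with probability at
least $1-\delta$. The samples are independent of $K$ and $R(x)$, so each
element is selectable with probability at least
$(1-\delta)(c-2\delta)\ge\gamma(b)-\eps$. Membership in $\cF_x$ can be tested
by rank computations.
\end{proof}

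\subsection{OCRS for a knapsack constraint}\label{sec:knapsack}

Let $N=\{1,\dots,n\}$, with sizes $1\ge s_1\ge\dots\ge s_n\ge0$, and let
$P=\{x\in[0,1]^N:\sum_is_ix_i\le1\}$. We reduce the knapsack constraint to a
random partition matroid. The reduction cuts the sorted fractional solution
into slots of equal mass, as in the rounding of Shmoys and Tardos~\cite{ST}.
Within a slot, we use the exponential discarding probabilities from the
matching scheme of~\cite{FSZ}; see also~\cite{Liv}.

\begin{proposition}
For every $b\in(0,1]$, there is a $(b,\eu^{-b}/2)$-selectable greedy OCRS
for~$P$.
\end{proposition}

\begin{proof}
Fix $x\in bP$, and let $a_i=x_1+\dots+x_i$, with $a_0=0$. For $j\ge1$, let
\emph{slot} $j$ be the interval $J_j=[(j-1)b,jb)$. Denote by $x_{ij}$ the
length of $[a_{i-1},a_i)\cap J_j$. Then $\sum_jx_{ij}=x_i$ and
$\sum_ix_{ij}\le b$.

Each element independently receives at most one label. If $x_i>0$, then $i$
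receives label $j$ with probability $(1-\eu^{-x_{ij}})/x_i$. These
probabilities sum to at most $\sum_jx_{ij}/x_i=1$. If $x_i=0$, then $i$
receives the label of the slot containing $a_i$. Next, we toss a fair coin and
\emph{open} either label $1$ alone or all labels $j\ge2$. The family $\cF_x$
consists of the sets whose elements carry distinct open labels. It is
down-closed.

We check that the sets in $\cF_x$ fit into the knapsack. If label $1$ is open,
they have at most one element. Otherwise, consider an element $i$ that can
receive a label $j\ge2$. Then $a_i\ge(j-1)b$, so $J_{j-1}$ is covered by the
intervals of the elements $1,\dots,i$. All of these have size at least $s_i$.
Hence
\[
  b\,s_i\le\sum_{k\in N}s_k\,x_{k,j-1}\enspace.
\]
Summing over distinct labels shows that every set in $\cF_x$ has total size at
most $\frac1b\sum_ks_kx_k\le1$.

An element $i$ is selectable if it carries an open label that no other active
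element carries. Each label is open with probability $1/2$. An element $k$ is
active and has label $j$ with probability $1-\eu^{-x_{kj}}$. So no active
element other than $i$ has label $j$ with probability
$\prod_{k\ne i}\eu^{-x_{kj}}\ge\eu^{-b+x_{ij}}$. This proves the claim if
$x_i=0$. If $x_i>0$, then $i$ is selectable with probability at least
\[
  \frac12\sum_j\frac{1-\eu^{-x_{ij}}}{x_i}\cdot\eu^{-b+x_{ij}}
  =\frac{\eu^{-b}}2\sum_j\frac{\eu^{x_{ij}}-1}{x_i}
  \ge\frac{\eu^{-b}}2\enspace.\qedhere
\]
\end{proof}

Since $x_i\le b$ for all $i$, only the first $n+1$ slots are used. The scheme
therefore runs in polynomial time, up to the precision with which the label
probabilities are computed. This completes the proof of
Theorem~\ref{thm:main}.

\section{Limits on Selectability}

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and
Theorem~\ref{thm:barrier} in Section~\ref{sec:barrier}.

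\subsection{Upper bounds for arbitrary OCRSs}\label{sec:upper}

All three bounds follow from one lemma, which extends the rank-one bound of
Livanos~\cite{Liv} to several overlapping constraints.

\begin{lemma}\label{lem:upper}
Let $x\in bP$ and $\mu,\delta>0$. Suppose that $N$ has $k$ partitions into
classes with the following properties.
\begin{enumerate}
\item[(i)] Every class $C$ has $x(C)=\mu$, and no feasible set contains two
elements of $C$.
\item[(ii)] We have $x_e\le\delta$ for all $e$, and $x(C\cap C')\le\delta$
whenever $C$ and $C'$ come from different partitions.
\end{enumerate}
Then every $(b,c)$-robust OCRS for $P$ satisfies
\[
  c\le\frac{\eu^{k^2\delta}}{\mu}\max_{0\le d\le\mu}d\,\eu^{-kd}\enspace.
\]
\end{lemma}

\begin{proof}
Fix the random bits of the OCRS. Let $K$ be the set of elements that it selects
if they arrive first and are active. Let $C_j(e)$ be the class of $e$ in the
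$j$-th partition, and let
\[
  D_e=\Bigl(K\cap\bigcup_{j=1}^kC_j(e)\Bigr)\setminus\{e\}\enspace.
\]
Consider the following adversary, aimed at $e$. If $e\notin K$, it presents $e$
first. If $e\in K$ and some element of $D_e$ is active, it presents that
element first. In both cases $e$ is not selected. So, for the fixed random
bits, $e$ is selected with probability at most $x_e\eu^{-x(D_e)}$ if $e\in K$,
and with probability $0$ otherwise.

By (ii) and inclusion--exclusion,
$x(D_e)\ge\sum_jx(K\cap C_j(e))-k^2\delta$. The inequality of arithmetic and
geometric means now gives
\begin{align*}
  \sum_{e\in K}x_e\eu^{-x(D_e)}
  &\le\frac{\eu^{k^2\delta}}k\sum_{j=1}^k\sum_{e\in K}
     x_e\eu^{-k\,x(K\cap C_j(e))}\\
  &=\frac{\eu^{k^2\delta}}k\sum_{C}x(K\cap C)\,\eu^{-k\,x(K\cap C)}
  \le\eu^{k^2\delta}\,\frac{x(N)}\mu\max_{0\le d\le\mu}d\,\eu^{-kd}\enspace,
\end{align*}
where $C$ ranges over the $k\,x(N)/\mu$ classes of all the partitions. By
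robustness, the expectation of the left-hand side over the random bits is at
least $c\,x(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In each case we apply Lemma~\ref{lem:upper} and let $n\to\infty$.

For knapsack constraints, take $n$ elements of size $1/2+1/n$, with
$x_e=2/(n+2)$. Then $x\in P$. The lemma applies with $k=1$, a single class,
$\mu=2n/(n+2)$ and $\delta=2/(n+2)$. It yields $c\le1/(2\eu)$.

For $k\ge2$, let $N=\{1,\dots,n\}^k$ and $x_e=b/n^{k-1}$. The $j$-th partition
groups the elements by their $j$-th coordinate, and a set is feasible if it
meets every class at most once. This is an intersection of $k$ partition
matroids, and $x\in bP$. The lemma applies with $\mu=b$ and $\delta=b/n$, so
\[
  c\le\frac1b\max_{0\le d\le b}d\,\eu^{-kd}\enspace.
\]
For $b=1$ this equals $1/(\eu k)$. For $k=2$ the feasible sets are the
matchings of $K_{n,n}$, and the maximum is attained at $d=\min\{b,1/2\}$. This
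gives the bounds for matchings. Finally, for one matroid, take a rank-one
matroid on $n$ elements with $x_e=1/n$.
\end{proof}

\subsection{A barrier for fixed-chain schemes}\label{sec:barrier}

Our example is a long path of bundles. Contracting the bundles up to some point
overloads the next one, which must then be contracted as well. This effect is
modeled on the decoding waves of spatially coupled codes~\cite{KRU}.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $n=999$, and let $m$ be a large integer. Consider the multigraph on the
vertices $0,\dots,n+1$ that has, for each $0\le j\le n$, a bundle $G_j$ of $m$
parallel edges between $j$ and $j+1$. A vertex is \emph{saturated} by an edge
set $A$ if its component in $A$ contains a cycle or one of the vertices $0$ and
$n+1$. Add a loop at each of these two vertices, take the bicircular matroid,
and contract the two loops. The resulting matroid $M$ has rank $n$. An edge
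outside $A$ lies in $\spn(A)$ if and only if $A$ saturates both of its ends.

We obtain a basis by omitting one bundle and taking one edge from each of the
others. Averaging over these bases shows that the vector $x$ with $x_e=0.999/m$
lies in the matroid polytope. We show that, for large $m$, every fixed-chain
scheme has selectability less than $1/3$ on this $x$. Suppose instead that
$1/3$ is achieved for infinitely many $m$.

Let $S=N_1$. By Observation~\ref{obs:select}, we have $t_e\,q_e(S,t)\ge1/3$ for
all $e\notin S$. In particular, $S=\spn(S)$, and $t_e\ge1/3$ outside $S$. Let
$v$ be the smallest index with $G_v\not\subseteq S$. Then $S$ saturates $v$,
but not $v+1$. Hence $v<n$ and $G_v\cap S=\varnothing$.

Call an edge \emph{present} if it lies in $S\cup R(t\circ x)$. Edges are
present independently, each with probability at least $0.333/m$. Let
$\lambda_j$ be the probability that the present edges of $G_0,\dots,G_{j-1}$
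saturate $j$. Let $\beta_j$ be the probability that those of $G_j,\dots,G_n$
saturate $j$, so that $\beta_{n+1}=1$. Put
$y_j=\sum_{e\in G_j\setminus S}t_ex_e\le1$. Pass to a subsequence of values of
$m$ along which $v$ and the set of bundles meeting $S$ are constant, and all
$\lambda_j$, $\beta_j$ and $y_j$ converge. From now on these symbols denote the
limits.

If $G_j$ meets $S$, then any further present edge of $G_j$ closes a cycle.
Hence $\beta_j\ge1-\eu^{-0.333}>0.28$.

If $G_j$ is disjoint from $S$, then its number of present edges tends to a
Poisson variable with mean $y_j$. The same holds if any one edge is ignored.
The edges of $G_j,\dots,G_n$ saturate $j$ exactly when $G_j$ has at least two
present edges, or it has one and the later bundles saturate $j+1$. Thus
\begin{equation}\label{eq:B}
  \beta_j=B(y_j,\beta_{j+1}),\qquad\text{where}\quad
  B(y,\beta)=1-\eu^{-y}\bigl(1+y(1-\beta)\bigr)\enspace.
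\end{equation}
An edge of $G_j$ is not spanned by the other present edges in exactly two
cases. In the first, no other edge of $G_j$ is present and at most one end is
saturated by the other bundles. In the second, one other edge of $G_j$ is
present and neither end is saturated by the other bundles. Summing
$x_et_e\,q_e(S,t)\ge x_e/3$ over $e\in G_j$ therefore gives
\begin{equation}\label{eq:H}
  H(y_j,\lambda_j,\beta_{j+1})\ge0.333,\qquad\text{where}\quad
  H(y,\lambda,\beta)=y\eu^{-y}
  \bigl(1-\lambda\beta+y(1-\lambda)(1-\beta)\bigr)\enspace.
\end{equation}
For arguments in $[0,1]$, the function $B$ is nondecreasing in both variables,
while $H$ is nondecreasing in $y$ and nonincreasing in $\lambda$ and $\beta$.

We first claim that $\beta_j\ge0.064$ for all $j\ge1$. This holds for $j=n+1$,
and whenever $G_j$ meets $S$. For any other $j$, inequality~\eqref{eq:H} forces
$y_j>0.349$, because $H(0.349,0,0)<0.3322$. Since $B(0.349,0.064)>0.064$, the
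claim follows from~\eqref{eq:B} by downward induction.

Next, $\lambda_v=1$, so~\eqref{eq:H} for $j=v$ reads
$y_v\eu^{-y_v}(1-\beta_{v+1})\ge0.333$. As $y\eu^{-y}\le1/\eu$, we obtain
\begin{equation}\label{eq:front}
  \beta_{v+1}\le1-0.333\,\eu<0.095\enspace.
\end{equation}
In particular, $G_{v+1}$ is disjoint from $S$. We also have
$\lambda_{v+1}=1-\eu^{-y_v}$. We now apply \eqref{eq:H} and~\eqref{eq:B} in two
rounds, using $\beta_{v+2}\ge0.064$ throughout.
\begin{enumerate}
\item Since $\beta_{v+1}\ge0.064$ and $H(0.76,1,0.064)<0.3327$, we have
$y_v>0.76$, and so $\lambda_{v+1}>0.53$. Since $H(0.445,0.53,0.064)<0.3314$, we
have $y_{v+1}>0.445$. Hence $\beta_{v+1}\ge B(0.445,0.064)>0.092$.
\item Since $H(0.9,1,0.092)<0.3323$, we now have $y_v>0.9$, and so
$\lambda_{v+1}>0.59$. Since $H(0.46,0.59,0.064)<0.3308$, we have
$y_{v+1}>0.46$. Hence $\beta_{v+1}\ge B(0.46,0.064)>0.096$.
\end{enumerate}
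The last inequality contradicts~\eqref{eq:front}.
\end{proof}

The matroid in this proof is transversal: an edge may be matched to any of its
ends in $\{1,\dots,n\}$. It therefore has a $1/\eu$-selectable greedy OCRS
by~\cite{Liv}. Thus Theorem~\ref{thm:barrier} limits only fixed-chain schemes,
and the best selectability for general matroids may still be any number in
$[\gamma(1),1/\eu]$.

\begin{thebibliography}{99}

\bibitem{ABHM}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Optimal matroid prophets against almighty adversaries and delegation.
arXiv:2611.30933, 2026.

\bibitem{CLW}
H.~Chan, J.~Lin, and C.~Wang.
A 3.1462-competitive algorithm for matroid secretary.
arXiv:2609.17782, 2026.

\bibitem{CVZ}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention
resolution schemes.
\emph{SIAM Journal on Computing}, 43(6), 2014.

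\bibitem{DW}
A.~Dinev and S.~M. Weinberg.
Simple and optimal online contention resolution schemes for $k$-uniform
matroids.
In \emph{ITCS}, 2024. arXiv:2309.10078.

\bibitem{FSZ}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes.
In \emph{SODA}, 2016. Theorem numbers refer to arXiv:1508.00142.

\bibitem{JMZ}
J.~Jiang, W.~Ma, and J.~Zhang.
Tight guarantees for multi-unit prophet inequalities and online stochastic
knapsack.
In \emph{SODA}, 2022.

\bibitem{Jia}
T.~Jiang.
Optimal non-adaptive prophet inequalities for laminar matroids.
arXiv:2612.10729, 2026.

\bibitem{KRU}
S.~Kudekar, T.~Richardson, and R.~Urbanke.
Threshold saturation via spatial coupling: why convolutional LDPC ensembles
perform so well over the BEC.
\emph{IEEE Transactions on Information Theory}, 57(2), 2011.

\bibitem{LS}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
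In \emph{ESA}, 2018. arXiv:1806.09251.

\bibitem{Liv}
V.~Livanos.
Simple and optimal greedy online contention resolution schemes.
In \emph{NeurIPS}, 2022. arXiv:2111.13253.

\bibitem{MMG}
C.~MacRury, W.~Ma, and N.~Grammel.
On (random-order) online contention resolution schemes for the matching
polytope of (bipartite) graphs.
In \emph{SODA}, 2023. arXiv:2209.07520.

\bibitem{ST}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62, 1993.

\end{thebibliography}

\end{document}
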